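# The Birkhoff problem depends on the ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subgroups of finite abelian $p$-groups and invariant subspaces of nilpotent operators over $\mathbb F_p$ have the same classification up to exponent $p^6$, and it has been hoped that this persists for all exponents. We show that it fails for every prime $p$: the numbers of isomorphism classes of embeddings of a given type differ, already for subgroups with three generators. These numbers are also not polynomial in $p$, even on residue classes, since they detect the number of points on an elliptic curve. For subgroups with at most two generators they are polynomial and depend only on the residue field.

## 1. Introduction

Throughout, $\mathcal O$ is a complete discrete valuation ring with uniformizer $\pi$, valuation $v$, and finite residue field $\mathbb F_q$ of characteristic $p$. For a partition $\lambda$ put $\mathcal O_\lambda=\bigoplus_i\mathcal O/\pi^{\lambda_i}$. Parts of partitions are positive.

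A *pair* is a module $Y$ of finite length with a submodule $X$. It has *type* $(\lambda,\mu)$ if $Y\cong\mathcal O_\lambda$ and $X\cong\mathcal O_\mu$. The pairs with $\pi^nY=0$ form the submodule category $\mathcal S(\mathcal O/\pi^n)$. Put
$$N_{\mathcal O}(\lambda,\mu)=\#\{\text{isomorphism classes of pairs of type }(\lambda,\mu)\}.$$
For $\mathcal O=\mathbb Z_p$ this is the number of automorphism orbits of subgroups of type $\mu$ in an abelian $p$-group of type $\lambda$. Birkhoff [Bi] asked for the classification of these orbits, and showed that their number can grow with $p$.

### Previous results

Over $k[x]/x^n$ one has the methods of finite-dimensional algebras. In particular, Ringel and Zhang [RZ] showed that $\mathcal S(k[x]/x^n)$, modulo $2n$ indecomposable objects, is the module category of the preprojective algebra of type $\mathbb A_{n-1}$. Whether this theory also describes abelian groups is the following question.

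> Is there a type-preserving bijection between the indecomposable objects of $\mathcal S(\mathbb Z/p^n)$ and those of $\mathcal S(\mathbb F_p[x]/x^n)$?

Schmidmeier [Schm] raises it for general systems of submodules, and Gao, Külshammer, Kvamme and Psaroudakis [GKKP] record the hope that the two theories agree. The known results are positive.

- Richman and Walker [RW2] classified $\mathcal S(\mathbb Z/p^n)$ for $n\le5$. Ringel and Schmidmeier classified $\mathcal S(k[x]/x^n)$ for $n\le 6$ [RS2] and proved wildness for $n\ge7$ [RS1].
- For $n\le3$, a type-preserving bijection exists for the monomorphism category of any acyclic quiver [GKKP].
- Schlegel [Schl] recently settled the remaining tame case. For $n\le6$ and any commutative uniserial ring $R$ of length $n$ with residue field $k$, the indecomposables of $\mathcal S(R)$ correspond naturally to those of $\mathcal S(k[x]/x^n)$.
- Related counts are polynomials in $q$, independent of $\mathcal O$, for all exponents. This holds for submodules of given type and cotype (Hall; see [M, Ch. II]) and for orbits of pairs of elements [AP].

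### New results

We answer the question negatively for every prime.

**Theorem A.**

1. For every prime $p$ there are partitions $\lambda,\mu$, where $\mu$ has three parts and $\lambda_1\le160p^2$, such that
$$N_{\mathbb Z_p}(\lambda,\mu)\ne N_{\mathbb F_p[[x]]}(\lambda,\mu).$$
Hence for $n\ge160p^2$ there is no type-preserving bijection between the indecomposables of $\mathcal S(\mathbb Z/p^n)$ and of $\mathcal S(\mathbb F_p[x]/x^n)$.
2. For given $q$, the numbers $N_{\mathcal O}(\lambda,\mu)$ in which $\mu$ has three parts determine the absolute ramification index $v(p)\in\mathbb N\cup\{\infty\}$.

There is also no analogue of Hall's polynomials for orbits, in either characteristic.

**Theorem B.** Let $E$ be the projective cubic $w^2=z^3-10z+12$, an elliptic curve over $\mathbb Q$. There are finitely many rational functions $c_{\lambda\mu}\in\mathbb Q(T)$, with $\mu$ having at most four parts, such that for every $\mathcal O$
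$$\#E(\mathbb F_q)=\sum c_{\lambda\mu}(q)\,N_{\mathcal O}(\lambda,\mu).$$
For one of these types, $p\mapsto N_{\mathbb Z_p}(\lambda,\mu)$ is not polynomial on residue classes for any modulus, even after discarding finitely many primes. For some type in which $\mu$ has three parts, it is not eventually polynomial. Both statements also hold for $\mathbb F_p[[x]]$.

Three generators is the exact threshold for both ring dependence and non-polynomiality.

**Theorem C.** If $\mu$ has at most two parts, then $N_{\mathcal O}(\lambda,\mu)$ is given by a polynomial in $q$ that is independent of $\mathcal O$.

Bader and Onn [BO] identified the numbers $N_{\mathcal O}(\lambda,\mu)$ with multiplicities of certain irreducible representations in the Grassmann representations of $\mathrm{GL}_r(\mathcal O)$. Theorems A and B therefore apply to those multiplicities too.

Theorems A and B follow from one formula. Call a monic polynomial in $\mathcal O[y]$ *distinguished* if its other coefficients lie in $\pi\mathcal O$. Identify the monic polynomials of degree $d$ with $\mathcal O^d$, with Haar measure of total mass $1$. For a partition $\kappa$ with $d$ parts, put
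$$V_{\mathcal O}(b,\kappa)=\operatorname{vol}\{g\text{ distinguished of degree }d:\ \mathcal O[y]/(g,y^b)\cong\mathcal O_\kappa\text{ as }\mathcal O\text{-modules}\}.$$

**Theorem D.** Let $\kappa$ have $d$ parts, with $1\le d\le b$. There are finitely many $c_{\lambda\nu}\in\mathbb Q(T)$, without poles at integers $\ge2$, such that for every $\mathcal O$
$$V_{\mathcal O}(b,\kappa)=\sum c_{\lambda\nu}(q)\,N_{\mathcal O}(\lambda,\nu).$$
Every $\nu$ that occurs has $d+1$ parts. If $d=2$, every $\lambda$ that occurs satisfies
$$\lambda_1\le 2(b+1)(2\kappa_1+1)+24(b+2).\tag{1}$$

Wildness alone does not give such results. The number of representations of a wild quiver with given dimension vector is polynomial in $q$, because the contributions of complicated subfamilies cancel. Theorem D excludes such cancellation by isolating one explicit quantity exactly. The strategy of studying the $\mathbb Q(q)$-span of a family of counting functions is borrowed from Belkale and Brosnan [BB].

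## 2. From pairs to chains of lattices

A *valuated module* is a module $X$ of finite length with submodules $X=X_0\supseteq X_1\supseteq\cdots$, eventually zero, such that $\pi X_i\subseteq X_{i+1}$. Its Ulm spaces are
$$U_i(X)=\{x\in X_i:\pi x\in X_{i+2}\}/X_{i+1}.$$
For $Y=\mathcal O_\lambda$ with $Y_i=\pi^iY$, the dimension of $U_i(Y)$ is the number of parts of $\lambda$ equal to $i+1$.

Call a pair $X\subseteq Y$ *reduced* if there is no decomposition $Y=Y'\oplus Y''$ with $X\subseteq Y'$ and $Y''\neq0$.

The next lemma belongs to the theory of valuated groups [RW1]; compare also [RZ, Proposition 4]. We include a proof. Its extension step is the Kaplansky–Mackey argument from the proof of Ulm's theorem.

**Lemma 1.** Setting $X_i=X\cap\pi^iY$ gives a bijection from isomorphism classes of reduced pairs to isomorphism classes of valuated modules. For a reduced pair, $U_i(X)\cong U_i(Y)$ for all $i$.

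*Proof.* *Surjectivity.* Let $X$ be valuated, with $X_n=0$. For $0\le i<n$, embed $X/X_{i+1}$ in a finitely generated free $\mathcal O/\pi^{i+1}$-module $F_i$. The map $X\to F_i$ sends $X_j$ into $\pi^jF_i$, because $\pi^{i+1-j}X_j\subseteq X_{i+1}$ for $j\le i$. Its kernel is $X_{i+1}$. So $X$ embeds in $Y=\bigoplus F_i$ with $X\cap\pi^jY=X_j$. Removing superfluous summands of $Y$ gives a reduced pair with the same filtration.

*Injectivity.* We first show that a map $\varphi:X\to Y'$ with $\varphi(X\cap\pi^iY)\subseteq\pi^iY'$ for all $i$ extends to $Y$.

Suppose $X\ne Y$, and take $z\notin X$ with $\pi z\in X$. Choose $z$ within its coset modulo $X$ so that $z\in\pi^hY$ with $h$ maximal. Then $\varphi(\pi z)=\pi z'$ for some $z'\in\pi^hY'$. Extend $\varphi$ to $X+\mathcal Oz$ by $z\mapsto z'$. If $x\in X$ and $z+x\in\pi^iY$, then $i\le h$, so $x\in\pi^iY$ and $\varphi(z+x)\in\pi^iY'$. The extension thus satisfies the same hypothesis, and we continue by induction.

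Now let reduced pairs $X\subseteq Y$ and $X'\subseteq Y'$ give isomorphic valuated modules. Extend an isomorphism and its inverse to $\varphi:Y\to Y'$ and $\psi:Y'\to Y$. Since $\psi\varphi$ is the identity on $X$, Fitting's lemma and reducedness show that it is an automorphism. The same holds for $\varphi\psi$. So the pairs are isomorphic.

*Ulm spaces.* The natural map $U_i(X)\to U_i(Y)$ is injective. Suppose it misses a class. Represent this class by $z=\pi^iz_0$ with $\pi z=0$. Then $z\notin X+\pi^{i+1}Y$. So there is $\psi:Y\to\mathcal O/\pi^{i+1}$ with $\psi(X)=0$ and $\psi(z)\ne0$. It is bijective on $\mathcal Oz_0$. Hence $Y=\ker\psi\oplus\mathcal Oz_0$, and the pair is not reduced. ∎

Fix $m\geq 1$ and put $G=\mathrm{GL}_m(\mathcal O)$. By uniqueness of projective covers, every isomorphism between two quotients of $\mathcal O^m$ is induced by an element of $G$. This gives the following correspondence.

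**(L)** Let $\nu$ have at most $m$ parts. The $G$-orbits of sequences $\mathcal O^m=\Lambda_0\supseteq\dots\supseteq\Lambda_\ell$ with $\Lambda_0/\Lambda_\ell\cong\mathcal O_\nu$ correspond bijectively to the isomorphism classes of filtrations $\mathcal O_\nu=X^0\supseteq\dots\supseteq X^\ell=0$.

Call such a sequence a *chain of cotype $\nu$ with steps $a_1,\dots,a_\ell\ge1$* if $\Lambda_{i-1}/\Lambda_i\cong(\mathcal O/\pi)^{a_i}$ for all $i$. For $0<i<\ell$, say that it is *tied at $i$* if $\pi\Lambda_{i-1}\subseteq\Lambda_{i+1}$.

**Lemma 2.** Let $\nu$ have at most $m$ parts and $|\nu|=\sum a_i$. Let $S,S'\subseteq\{1,\dots,\ell-1\}$ be disjoint. Consider the chains of cotype $\nu$ with steps $a_1,\dots,a_\ell$ that are tied at every $i\in S$ and at no $i\in S'$. The number of their $G$-orbits is a finite sum
$$\sum_{\lambda_1\le2\ell}z_\lambda\, N_{\mathcal O}(\lambda,\nu),$$
with integers $z_\lambda$ independent of $\mathcal O$.

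*Proof.* By inclusion–exclusion we may assume $S'=\emptyset$.

Pass to the filtration $(X^i)$ by (L). Write the term $X^i$ twice for each $i\in\{1,\dots,\ell-1\}\setminus S$. We obtain a filtration $X_0\supseteq\dots\supseteq X_n=0$ with $n\le2\ell$, which we continue by zeros. Its layers $X_j/X_{j+1}$ have prescribed lengths $\delta_j\ge0$, with $\sum\delta_j=|\nu|$. The remaining conditions on the chain become exactly
$$\pi X_j\subseteq X_{j+2}\quad\text{for all }j.$$

In any valuated module, $U_j(X)\subseteq X_j/X_{j+1}$, with equality if and only if $\pi X_j\subseteq X_{j+2}$. Since $\sum\delta_j=|\nu|$, our filtrations are therefore exactly the valuated modules $X\cong\mathcal O_\nu$ with $\dim U_j(X)=\delta_j$ for all $j$.

Let $\lambda(\delta)$ be the partition with $\delta_j$ parts equal to $j+1$. By Lemma 1, we are counting reduced pairs of type $(\lambda(\delta),\nu)$. By Krull–Remak–Schmidt, every pair is uniquely, up to isomorphism, the direct sum of a reduced pair and a pair $0\subseteq Y''$. Möbius inversion shows that the required number is
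$$\sum_{\eta\in\{0,1\}^n,\ \eta\le\delta}(-1)^{|\eta|}\,N_{\mathcal O}(\lambda(\delta-\eta),\nu).\qquad∎$$

## 3. Proof of Theorem D

Put
$$m=d+1,\qquad k=\kappa_1,\qquad M=2k+1,\qquad \mu=\big((b+1)M-|\kappa|,\ \kappa_1,\dots,\kappa_d\big).$$
Since $|\kappa|\le bk$, we have $\mu_1>k=\mu_2$.

Let $\mathcal P$ be the finite $G$-set of sequences $\mathcal O^m=L_0\supset\dots\supset L_{b+1}$ with
$$L_j/L_{j+1}\cong\mathcal O/\pi^M\quad(0\le j\le b),\qquad L_0/L_{b+1}\cong\mathcal O_\mu.$$
For $\gamma\in G$ and a $\gamma$-stable lattice $L$, let $\varepsilon_\gamma(L)$ be the number of $\gamma$-stable hyperplanes in $L/\pi L$. Give $G$ Haar measure of mass $1$, and define
$$I=\int_G\#\{L_\bullet\in\mathcal P^\gamma:\ \varepsilon_\gamma(L_j)=1\text{ for all }j\}\,d\gamma .$$
Step 1 expresses $I$ through the numbers $N_{\mathcal O}$. Steps 2–4 prove
$$I=q^{|\kappa|}(1-q^{-1})^{b+1}\,V_{\mathcal O}(b,\kappa).\tag{2}$$
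Together these prove the theorem.

### Step 1. The integral is a combination of orbit counts

Fix integers $r_0,\dots,r_{b+1}\ge0$ with sum $r$. By Burnside's lemma,
$$\int_G\ \sum_{L_\bullet\in\mathcal P^\gamma}\ \prod_j\varepsilon_\gamma(L_j)^{r_j}\,d\gamma\tag{3}$$
is the number of $G$-orbits of the following data: an element of $\mathcal P$, together with an ordered $r_j$-tuple of hyperplanes in $L_j/\pi L_j$ for each $j$.

Two observations let us encode these data as chains.

- A quotient $L/L'$ of length $M$ is cyclic if and only if it has a composition series tied nowhere. Indeed, in such a series $\pi$ maps each factor isomorphically to the next, so $\pi^{M-1}(L/L')\neq0$. Conversely, a cyclic module has a unique composition series, and it is tied nowhere.
- Two steps $L\supset H\supset L'$ of sizes $1$ and $m-1$ are tied if and only if $L'=\pi L$. Thus two such tied steps record a hyperplane of $L/\pi L$ and rescale $L$ by $\pi$.

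Refine each $L_j\supset L_{j+1}$ to its composition series. At $L_j$ insert $r_j$ of the tied double steps, rescaling all later lattices accordingly. Impose no condition at the junctions between these pieces.

This is a $G$-equivariant bijection from our data to a set of chains of the kind counted in Lemma 2, with
$$\ell=(b+1)M+2r,\qquad \nu=(\mu_1+r,\dots,\mu_m+r).$$
So (3) is an integer combination of the $N_{\mathcal O}(\lambda,\nu)$ with $\lambda_1\le 2\ell$, with coefficients independent of $\mathcal O$.

Next, $\varepsilon_\gamma(L)=\sum_i(1+q+\dots+q^{n_i-1})$, where the $n_i$ are the dimensions of the eigenspaces of $\gamma$ on $L/\pi L$ for eigenvalues in $\mathbb F_q$. Let $\mathcal E$ be the finite set of polynomials $\sum_i(1+T+\dots+T^{n_i-1})$ with $n_i\geq1$ and $\sum n_i\le m$, including $0$. A member of $\mathcal E$ other than $1$ never takes the value $1$ at $q\ge2$. Hence the indicator function of $\varepsilon_\gamma(L)=1$ is
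$$\prod_{P\in\mathcal E\setminus\{1\}}\frac{\varepsilon_\gamma(L)-P(q)}{1-P(q)}.$$
Substituting this at each $L_j$ writes $I$ as a combination of the integrals (3), with coefficients of the required kind.

For $m=3$ we have $\mathcal E=\{0,1,2,3,T+1,T+2,T^2+T+1\}$. So $r_j\le6$, which gives (1).

### Step 2. Translation into polynomials

Suppose that $\gamma$ contributes to $I$. The module $L_0/L_{b+1}$ has a $\gamma$-stable composition series over $\mathcal O$. It maps onto $L_0/\pi L_0$, because $\mu$ has $m$ parts. So the characteristic polynomial of $\bar\gamma=\gamma\bmod\pi$ splits over $\mathbb F_q$. Since $\varepsilon_\gamma(L_0)=1$, the matrix $\bar\gamma$ has a single Jordan block.

The centralizer of such a block in $\mathrm{GL}_m(\mathbb F_q)$ has order $q^{m-1}(q-1)$, and there are $q-1$ possible eigenvalues. So the set of $\gamma$ for which $\bar\gamma$ has a single Jordan block has measure $q^{1-m}$.

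Fix a lift to $\mathcal O$ of each element of $\mathbb F_q^\times$. For $\gamma$ in this set, let $c$ be the lift of the eigenvalue, and let $f$ be the characteristic polynomial of $\gamma-c$.

Given $\bar\gamma$, the polynomial $f$ is uniformly distributed among the distinguished polynomials of degree $m$, a set of volume $q^{-m}$. To see this, choose a basis in which $\gamma-c$ reduces to the companion matrix of $y^m$, and fix its first $m-1$ columns. Then $f$ is an affine function of the last column, with linear part invertible modulo $\pi$.

Let $A=\mathcal O[y]/(f)$, a local ring, with $y$ acting as $\gamma-c$. By Nakayama's lemma, a stable lattice $L$ has $\varepsilon_\gamma(L)=1$ if and only if $L\cong A$. Identify $L_0$ with $A$. The sequences counted by $I$ are then uniquely of the form
$$L_{j+1}=J_0J_1\cdots J_j,$$
where each $J_j$ is a principal ideal with $A/J_j\cong\mathcal O/\pi^M$ as an $\mathcal O$-module.

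An ideal with this quotient has the form $(\pi^M,y-s)$, where $s\in\pi\mathcal O$ is unique modulo $\pi^M$ and $v(f(s))\ge M$. If it is principal, then one of these two elements generates it, since $A$ is local. It cannot be generated by $\pi^M$, as $m\ge2$. Since $A/(y-s)=\mathcal O/f(s)$, the ideal is principal exactly when $v(f(s))=M$.

Consequently $I=q\cdot q^{(b+1)M}\operatorname{vol}(\Sigma)$. Here $\Sigma$ is the set of $(f,s_0,\dots,s_b)$, with $f$ distinguished of degree $m$ and $s_j\in\pi\mathcal O$, such that
$$v(f(s_j))=M\ \text{ for all }j,\qquad \mathcal O[y]\Big/\Big(f,\ \prod_{j=0}^b(y-s_j)\Big)\cong\mathcal O_\mu .$$

Make the measure-preserving change of variables
$$F(y)=f(y+s_0)=t+y\,g(y),\qquad \sigma_j=s_j-s_0\quad(1\le j\le b).$$
Here $g$ is distinguished of degree $d$. The variable $s_0$ is now free and contributes $q^{-1}$. Thus
$$I=q^{(b+1)M}\operatorname{vol}(\Sigma'),\tag{4}$$
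where $\Sigma'$ is the set of $(t,g,\sigma_1,\dots,\sigma_b)$, with $\sigma_j\in\pi\mathcal O$, satisfying
$$v(t)=M,\qquad v\big(t+\sigma_jg(\sigma_j)\big)=M\quad(1\le j\le b),\tag{5}$$
and
$$X:=\mathcal O[y]\Big/\Big(F,\ y\prod_{j=1}^b(y-\sigma_j)\Big)\cong\mathcal O_\mu.$$

### Step 3. The type of $X$

Put $Z=\mathcal O[y]/(g,y^b)$.

**Claim.** Assume (5). Then $X\cong\mathcal O_\mu$ if and only if all $\sigma_j$ lie in $\pi^{k+1}\mathcal O$ and $Z\cong\mathcal O_\kappa$.

Suppose $X\cong\mathcal O_\mu$. Its quotient $\mathcal O[y]/(F,y(y-\sigma_j))$ is the $\mathcal O$-module with generators $1,y$ and relations
$$t\cdot1+g(\sigma_j)\,y=0,\qquad F(\sigma_j)\,y=0.$$
If $v(g(\sigma_j))>k$, this module maps onto $(\mathcal O/\pi^{k+1})^2$, contradicting $\mu_2=k$. So $v(g(\sigma_j))\le k$. By (5), $v(\sigma_jg(\sigma_j))\ge M=2k+1$. Hence $v(\sigma_j)\ge k+1$.

For both implications we may therefore assume that all $\sigma_j\in\pi^{k+1}\mathcal O$. Using $\mathcal O[y]=\mathcal O\oplus y\mathcal O[y]$, we get
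$$X/\pi^{k+1}X=\mathcal O[y]/(\pi^{k+1},\,yg,\,y^{b+1})\ \cong\ \mathcal O/\pi^{k+1}\ \oplus\ Z/\pi^{k+1}Z.$$
By (5), $X$ has length $(b+1)M=|\mu|$. Since $\mu_1>k=\kappa_1$, it follows that
$$X\cong\mathcal O_\mu\iff X/\pi^{k+1}X\cong\mathcal O/\pi^{k+1}\oplus\mathcal O_\kappa\iff Z/\pi^{k+1}Z\cong\mathcal O_\kappa\iff Z\cong\mathcal O_\kappa.$$
This proves the claim.

### Step 4. The volume

Fix $g$ with $Z\cong\mathcal O_\kappa$, and put $w=v(g(0))$. Multiplication by $g$ on $\mathcal O[y]/(y^b)$ has determinant $g(0)^b$, so $bw=|\kappa|$. Also $w\le k$, because $\mathcal O/g(0)$ is a quotient of $Z$.

The set of $t$ with $v(t)=M$ has volume $q^{-M}(1-q^{-1})$. Fix such a $t$.

For $\sigma\in\pi^{k+1}\mathcal O$ we have $g(\sigma)\in g(0)(1+\pi\mathcal O)$. Since $M-w\ge k+1$, the conditions on each $\sigma_j$ are equivalent to
$$\sigma_j\in\pi^{M-w}\mathcal O,\qquad t+\sigma_jg(0)\not\equiv0\pmod{\pi^{M+1}}.$$
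They define a set of volume $q^{w-M}(1-q^{-1})$. Therefore
$$\operatorname{vol}(\Sigma')=q^{|\kappa|-(b+1)M}(1-q^{-1})^{b+1}\,V_{\mathcal O}(b,\kappa).$$
With (4), this gives (2). ∎

## 4. Proof of Theorem A

The source of the difference is that a $2\times2$ Jordan block with nonzero eigenvalue has scalar $p$-th power exactly in characteristic $p$.

Let $\xi,\xi'$ be the roots of $\theta^2-\alpha\theta+\beta$. Put
$$\Delta=\alpha^2-4\beta=(\xi-\xi')^2,\qquad u_b=\sum_{i=0}^{b-1}\xi^i\,\xi'^{\,b-1-i}\in\mathbb Z[\alpha,\beta].$$
Then $\theta^b\equiv u_b\theta-\beta u_{b-1}$ modulo $\theta^2-\alpha\theta+\beta$. For $b\ge2$ and $c\ge1$ define
$$W_{\mathcal O}(b,c)=\operatorname{vol}\{(\alpha,\beta)\in\mathcal O\times\mathcal O^\times:\ v(u_b)\ge c\}.$$
We first show that
$$V_{\mathcal O}\big(b,(bc,bc)\big)=q^{-3c}\,W_{\mathcal O}(b,c).\tag{6}$$

For a distinguished quadratic $g$, the module $\mathcal O[y]/(g,y^b)$ has type $(bc,bc)$ if and only if $v(g(0))=2c$ and $\pi^{bc}$ divides $y^b$ in $\mathcal O[y]/(g)$. The divisibility forces both roots of $g$ to have valuation at least $c$. So
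$$g=y^2-\pi^c\alpha y+\pi^{2c}\beta\qquad\text{with }\alpha\in\mathcal O,\ \beta\in\mathcal O^\times.$$
For such $g$,
$$y^b\equiv\pi^{(b-1)c}u_b\,y-\pi^{bc}\beta u_{b-1}\pmod g.$$
Thus the divisibility holds exactly when $v(u_b)\ge c$. This proves (6).

Now let $b>1$ be a power of $p$. In characteristic $p$ we have $u_b=(\xi-\xi')^{b-1}$, so
$$u_b^2=\Delta^{b-1}\quad\text{in }\mathbb F_p[\alpha,\beta].\tag{7}$$
For every $\mathcal O$, therefore, $v(u_b)\ge1$ holds exactly on
$$\Omega=\{(\alpha,\beta)\in\mathcal O\times\mathcal O^\times:\ v(\Delta)\ge1\}.$$
The volume of $\Omega$ depends only on $q$. Note that $(2,1)\in\Omega$ and $u_b(2,1)=b$.

**Part 1.** Choose
$$(b,c)=(4,3)\ \text{ if }p=2,\qquad(9,3)\ \text{ if }p=3,\qquad(p,2)\ \text{ if }p\ge5.$$
Over $\mathbb F_p[[x]]$, equation (7) gives $v(u_b)=\tfrac{b-1}2\,v(\Delta)\ge c$ on all of $\Omega$. For $p=2$ we use here that $\Delta=\alpha^2$ has valuation at least $2$.

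Over $\mathbb Z_p$ we have $v(b)=c-1$. So $v(u_b)<c$ on a neighbourhood of $(2,1)$, and
$$W_{\mathbb Z_p}(b,c)<\operatorname{vol}(\Omega)=W_{\mathbb F_p[[x]]}(b,c).$$

By (6) and Theorem D, some $N_{\mathcal O}(\lambda,\nu)$, with $\nu$ having three parts, differs between the two rings. The bound (1) equals $394$ for $p=2$, $1364$ for $p=3$, and $8p^2+34p+50$ for $p\ge5$. Each is at most $160p^2$.

By Krull–Remak–Schmidt, a type-preserving bijection of indecomposables would extend to all objects. It would give equality of the counts whenever $\lambda_1\le n$. So none exists for $n\ge160p^2$.

**Part 2.** Put $c_j=\min_\Omega v(u_{p^j})$. This is the largest $c$ with $W_{\mathcal O}(p^j,c)=\operatorname{vol}(\Omega)$. By (6) and Theorem D, it is determined by $q$ and the given counts. We show that $c_j/j\to v(p)$.

In characteristic $p$, equation (7) gives $c_j\ge(p^j-1)/2$, so the limit is $\infty$.

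Suppose $e=v(p)<\infty$. The point $(2,1)$ gives $c_j\le je$. For any point of $\Omega$, put $\rho_i=(\xi/\xi')^{p^i}$, and extend $v$ to the field generated by $\xi$. The roots are units, $v(\rho_0-1)\ge\frac12$, and
$$v(u_{p^j})=\sum_{i=0}^{j-1}v\big(1+\rho_i+\dots+\rho_i^{p-1}\big).$$
The expression in parentheses is congruent to $p$ modulo $\rho_i-1$, and its product with $\rho_i-1$ is $\rho_{i+1}-1$. By induction, $v(\rho_i-1)\ge(i+1)/2$. So every summand with $i\ge2e$ equals $e$, and all summands are nonnegative. Thus $(j-2e)e\le c_j\le je$. ∎

## 5. Proof of Theorem B

Let $h_j\in\mathbb Z[e_1,\dots,e_d]$ be the complete symmetric polynomial in $d$ variables, written in terms of the elementary ones. Thus $h_0=1$, $h_j=0$ for $j<0$, and
$$h_j=e_1h_{j-1}-e_2h_{j-2}+\dots+(-1)^{d-1}e_dh_{j-d}\qquad(j\geq1).$$
Let $H_{d,j}(q)$ be the number of solutions of $h_j=0$ in $\mathbb F_q^d$ with $e_d\ne0$.

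**Lemma 3.** Let $b\ge d\ge2$ and $b>(d-1)(d-2)$. Then
$$H_{d,\,b-d+1}(q)=q^{d(d+3)/2}\sum_\kappa V_{\mathcal O}(b,\kappa),$$
where $\kappa$ runs over the partitions of $bd$ into $d$ parts, each at least $b-d+2$.

*Proof.* The sum is the volume of the set of distinguished $g$ such that $v(g(0))=d$ and $\pi^{b-d+2}$ divides $y^b$ in $\mathcal O[y]/(g)$.

All roots of such a $g$ have valuation at least $1-(d-2)/b$. For $0<i<d$, the coefficient of $y^{d-i}$ therefore has valuation at least $i-i(d-2)/b>i-1$. Hence
$$g=y^d-\pi e_1y^{d-1}+\dots+(-\pi)^de_d,\qquad e_i\in\mathcal O,\quad e_d\in\mathcal O^\times.$$

For any $g$ of this form, $y^b\equiv\sum_{i<d}\pi^{b-i}c_i\,y^i \pmod g$ with $c_i\in\mathcal O$. Moreover $c_{d-1}=h_{b-d+1}(e)$, since both sides satisfy the same recursion in $b$ with the same initial values. So the divisibility is equivalent to $h_{b-d+1}(e)\equiv0\pmod\pi$. Each solution modulo $\pi$ contributes the volume $\prod_{i=1}^dq^{-i-1}=q^{-d(d+3)/2}$. ∎

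For $d=3$ the recursion gives
$$h_6=e_1^6-5e_1^4e_2+6e_1^2e_2^2-e_2^3+4e_1^3e_3-6e_1e_2e_3+e_3^2 .$$
Setting $e_3=0$ gives $h_6$ for $d=2$. So $H_{3,6}(q)+H_{2,6}(q)$ is the number of nonzero solutions of $h_6=0$ in $\mathbb F_q^3$.

There are $q-1$ nonzero solutions with $e_1=0$, where the equation is $e_3^2=e_2^3$. By weighted homogeneity, the number with $e_1\ne0$ is $q-1$ times the number with $e_1=1$. For $e_1=1$, the substitution
$$z=e_2+1,\qquad w=e_3-3e_2+2$$
turns the equation into $w^2=z^3-10z+12$. This curve has discriminant $2^8\cdot7$. (It also occurs in Schinzel's study of reducible trinomials [Schi].) Counting its point at infinity, we obtain
$$H_{3,6}(q)+H_{2,6}(q)=(q-1)\,\#E(\mathbb F_q).$$
Lemma 3 with $(d,b)=(3,8)$ and $(2,7)$, followed by Theorem D, gives the formula in Theorem B.

Now take $\mathcal O=\mathbb Z_p$ for all $p$, or $\mathcal O=\mathbb F_p[[x]]$ for all $p$. Suppose that every count in this formula is polynomial on residue classes for large $p$. Then, for a common modulus, $a_p=p+1-\#E(\mathbb F_p)$ is eventually a rational function of $p$ on each class. A rational function satisfying Hasse's bound $|a_p|\le2\sqrt p$ is bounded. So the integers $a_p$ take only finitely many values.

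By Chebotarev's theorem, the trace of the Galois representation on the $2$-adic Tate module of $E$ then takes only finitely many values. So does the determinant, because $2\det\tau=(\operatorname{tr}\tau)^2-\operatorname{tr}(\tau^2)$. But Frobenius at a large prime $p$ has determinant $p$. This is a contradiction.

Finally, for $d=2$ we have $h_4=e_1^4-3e_1^2e_2+e_2^2$. Hence
$$H_{2,4}(p)=(p-1)\Big(1+\Big(\frac5p\Big)\Big)\qquad(p>5).$$
This is not eventually a rational function of $p$. By Lemma 3 with $(d,b)=(2,5)$ and Theorem D, some count in which $\mu$ has three parts is not eventually polynomial. ∎

## 6. Proof of Theorem C

By Krull–Remak–Schmidt it suffices to count reduced pairs. Put $n=\lambda_1$ and $G=\mathrm{GL}_2(\mathcal O)$. By Lemma 1 and (L), we must count the $G$-orbits of sequences
$$\mathcal O^2=\Lambda_0\supseteq\dots\supseteq\Lambda_n,\qquad\pi\Lambda_i\subseteq\Lambda_{i+1},$$
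for which the valuated module $\Lambda_0/\Lambda_n$ has prescribed type and prescribed Ulm dimensions.

Such a sequence traces a walk, possibly with pauses, in the $(q+1)$-regular tree of homothety classes of lattices. Its *shape* consists of the lengths of the modules $\Lambda_0/\Lambda_i$ and the mutual distances of the vertices $[\Lambda_i]$. There are finitely many shapes. The shape determines the type of every $\Lambda_i/\Lambda_j$ with $i\le j$, and hence decides whether the sequence is counted.

Sequences of a given shape correspond to root-preserving embeddings of a fixed finite rooted tree $\mathcal T$ in the $(q+1)$-regular tree. Their number is a product of falling factorials in $q+1$ and $q$. The number of orbits is the sum, over all sequences, of the Haar volumes of their stabilizers. We show that these volumes depend only on the shape and on $q$. (Compare Tu's description of intersections of maximal orders [T].)

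Choose a longest path in $\mathcal T$, of length $D$. Choose coordinates in which its vertices are the classes of $\Gamma_i=\mathcal O\oplus\pi^i\mathcal O$ for $0\le i\le D$. Every other vertex of $\mathcal T$ has distance $h\le\min(i,D-i)$ from its nearest vertex $[\Gamma_i]$ on the path. It is the class of
$$\mathcal O\cdot(1,u\pi^i)+\pi^h\Gamma_i\qquad\text{for some }u\in\mathcal O^\times.$$

A matrix $(x_{ij})\in M_2(\mathcal O)$ preserves all $\Gamma_i$ if and only if $\pi^D\mid x_{21}$. It then acts diagonally on $\Gamma_i/\pi^h\Gamma_i$. So it preserves the displayed lattice if and only if $x_{11}\equiv x_{22}\pmod{\pi^h}$.

Let $H$ be the largest $h$ that occurs, with $H=0$ if $\mathcal T$ is a path. In these coordinates the stabilizer is the unit group of the order
$$\{(x_{ij})\in M_2(\mathcal O):\ \pi^D\mid x_{21},\quad x_{11}\equiv x_{22}\ (\mathrm{mod}\ \pi^H)\}.$$
This order has index $q^{D+H}$ in $M_2(\mathcal O)$. The proportion of units in it is

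- $(1-q^{-1})(1-q^{-2})$ if $D=0$;
- $(1-q^{-1})^2$ if $D>0$ and $H=0$;
- $1-q^{-1}$ if $H>0$.

Haar measure on $\mathrm{GL}_2(\operatorname{Frac}\mathcal O)$ is invariant under conjugation, so the change of coordinates does not affect the volume.

Thus $N_{\mathcal O}(\lambda,\mu)$ is a rational function of $q$, independent of $\mathcal O$. It takes integer values at all prime powers, so it is a polynomial. ∎

## 7. What remains open

The proofs of Theorems A and B give explicit finite lists of types, at least one of which has the stated property. They do not single out that type.

By Theorem A and the classification for small $n$, each prime $p$ has a least exponent $n(p)$ at which the counts for $\mathbb Z/p^n$ and $\mathbb F_p[x]/x^n$ differ. We have not optimized the bound $n(p)\le160p^2$, and we do not know whether $n(p)$ is bounded independently of $p$. We also do not know whether the numbers $N_{\mathcal O}(\lambda,\mu)$ determine $\mathcal O$ up to isomorphism.
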